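\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,theorem}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hfill$\diamondsuit$}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}
}

\title{A short proof of the formula for $\psi$-integrals
over double ramification cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The integral of a monomial in $\psi$-classes over a double ramification cycle
is given by a closed formula of Buryak, Shadrin, Spitz and Zvonkine. We give a
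short proof of this formula for all genera and all weights. For non-zero
weights both sides are determined by a single recursion, which comes from a
degeneration of $\CP^1$ on one side and from a telescoping sum on the other.
Zero weights are then reached by a dimension count. We use neither the
infinite wedge space nor any previously computed integral in positive genus.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Double ramification cycles}

Fix $g\ge0$ and $n\ge1$ with $2g-2+n>0$, and integers $a=(a_1,\dots,a_n)$
adding up to zero. We call these integers \emph{weights}. Consider stable maps
from connected genus~$g$ curves with $n$ marked points to $\CP^1$, relative to
$0$ and~$\infty$. The $i$th point is a zero of order $a_i$ if $a_i>0$, a pole
of order $-a_i$ if $a_i<0$, and is unconstrained if $a_i=0$. These maps form
the \emph{rigid} moduli space. Taken up to rescaling of the target, they form
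the \emph{rubber} moduli space.

The \emph{DR-cycle} $\DR_g(a)$ is the image in $\oM_{g,n}$ of the virtual
class of the rubber space, see~\cite{JPPZ}. It has dimension $2g-3+n$, and we
identify it with its Poincar\'e dual. If all weights vanish, it equals
$(-1)^g\lambda_g$.

\subsection{The formula}

\begin{notation}
To the $i$th marked point we attach a variable $z_i$ and the vector
$v_i=(a_i,z_i)$. We write $v=(v_1,\dots,v_n)$ and
$$
\la v_i,v_j\ra=a_iz_j-a_jz_i,\qquad Z=z_1+\dots+z_n,\qquad
\zeta(z)=e^{z/2}-e^{-z/2}.
$$
Primes indicate reordering by a permutation $\sigma\in S_n$; for instance,
$v'_m=v_{\sigma(m)}$. The degree of an expression is its degree in the
variables~$z_i$, unless we say otherwise.
\end{notation}

\begin{theorem}[Buryak, Shadrin, Spitz, Zvonkine \cite{BSSZ}]\label{Thm:main}
For any weights and any $d_1,\dots,d_n\ge0$ with sum $2g-3+n$, the integral of
$\psi_1^{d_1}\cdots\psi_n^{d_n}$ over $\DR_g(a)$ is the coefficient of
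$z_1^{d_1}\cdots z_n^{d_n}$ in
$$
G(v)=\frac{z_1\cdots z_n}{\zeta(Z)}
\sum_{\substack{\sigma\in S_n\\ \sigma(1)=1}}\frac1{z'_1z'_n}
\prod_{m=1}^{n-1}
\frac{\zeta\bigl(\la v'_1+\dots+v'_m,\,v'_{m+1}\ra\bigr)}
{\la v'_m,v'_{m+1}\ra}.
$$
\end{theorem}

\begin{remark}\label{Rem:meaning}
For $n=1$ we have $G=1/(z_1\zeta(z_1))$. For $n\ge2$, first regard the $a_i$
as variables. By Lemmas~\ref{Lem:sym} and~\ref{Lem:regular} below, each
homogeneous component of $G$ is a polynomial in $a$ and $z$ divided by~$Z$.
So we may substitute any weights, and we may set some, but not all, of the
$z_i$ to zero. The theorem says that after substituting the weights, the
component $G_g$ of degree $2g-3+n$ is equal to the polynomial
$$
F_g(v)=\int_{\DR_g(a)}\Omega,\qquad\mbox{where}\quad
\Omega=\prod_{i=1}^n\frac1{1-z_i\psi_i}.
$$
\end{remark}

\begin{example}
Set $z_i=0$ for $i\ne s$ and apply Lemma~\ref{Lem:regular}(ii). With
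$S(z)=\zeta(z)/z$ we obtain Theorem~1 of~\cite{BSSZ}:
$$
\int_{\DR_g(a)}\psi_s^{2g-3+n}=[z^{2g}]\,\frac{\prod_{i\ne s}S(a_iz)}{S(z)}.
$$
\end{example}

\subsection{Earlier work}

The only proof of the full theorem known to us is the original one. (The case
of one $\psi$-class has been extended to twisted DR-cycles in~\cite{CSS}.) The
original proof first establishes two splitting formulas for
$a_s\psi_s\DR_g(a)$. Following an idea of Ionel~\cite{Ionel}, it compares
$\psi$-classes on the rubber space, on the Losev--Manin space and on
$\oM_{g,n}$, and it removes disconnected domains by localization. It then
treats three families of monomials separately and reaches the others by an
induction in the infinite wedge space. Integrals with $\psi$-classes only at
points of weight zero are taken from the work of Okounkov and
Pandharipande~\cite{OP1,OP2}.

We keep from~\cite{BSSZ} the idea of splitting a DR-cycle. We need none of the
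steps just listed, and we assume no statement of that paper. In particular,
the integrals taken there from~\cite{OP1,OP2} are here a consequence of the
proof.

Several of our intermediate statements are known, although we prove them all.
Equation~\eqref{Eq:split} is one of the splitting formulas of~\cite{BSSZ}.
Lemma~\ref{Lem:exchange} is the relation behind the commutativity of the DR
hierarchies~\cite{Bur15,BR16}. Lemma~\ref{Lem:vanish} adapts the usual
argument that a tube acts as the identity, see for instance~\cite{BP}.
Lemma~\ref{Lem:sym} is due to Alexandrov, Hern\'andez Iglesias and
Shadrin~\cite[Proposition~3.1]{AHS}, with a longer proof. Formulas for
forgetting points like~\eqref{Eq:forget} occur in~\cite{BSSZ,Bur17}.

\subsection{Plan of proof}

The simplification comes from three observations, one in each section.
\begin{enumerate}
\item A recursion for the integrals follows from the degeneration formula for
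the rigid target, with no $\psi$-classes inserted. The $\psi$-class appears
afterwards, as the self-intersection of a divisor in the moduli space of
curves (Section~\ref{Sec:rec}).
\item If $G$ is written as a sum over all of $S_n$, the same recursion can be
checked one permutation at a time, and it telescopes (Section~\ref{Sec:G}).
\item The recursion determines all monomials at once when no weight vanishes.
The other cases follow because forgetting $g+1$ points kills any class of
codimension~$g$ (Section~\ref{Sec:proof}).
\end{enumerate}
The results we quote are the three standard facts of
Section~\ref{Ssec:facts}. For zero weights we also need the restriction of a
DR-cycle to a rational tail (Lemma~\ref{Lem:tail}). We check this well-known
property with Pixton's formula, which is used nowhere else.

\section{A recursion for the integrals}\label{Sec:rec}

\subsection{The recursion: formulation}

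For $n=2$ we add the unstable term $F_0(v_1,v_2)=1/Z$, and for $n\ge2$ we put
$F=\sum_{g\ge0}F_g$. Let
$$
u_i=\frac{a_i}{z_i},\qquad \partial_i=\frac{\partial}{\partial z_i},\qquad
E=1+\sum_iz_i\partial_i .
$$
Thus $EF_g=(2g-2+n)F_g$, and $E$ kills the unstable term.

\begin{notation}
For $I\subset\{1,\dots,n\}$ we denote by $a_I$ and $v_I$ the corresponding
sublists, and we put $A_I=\sum_{i\in I}a_i$ and $Z_I=\sum_{i\in I}z_i$. An
integer $b$ in a list of vectors stands for $(b,0)$, that is, for a point of
weight $b$ with no $\psi$-class.

We write $k\models A$ if $k=(k_1,\dots,k_p)$, $p\ge1$, is an ordered list of
non-zero integers of the same sign with sum~$A$. There are no such lists for
$A=0$. We put
$$
c(k)=\mathrm{sign}(A)\,\frac{|k_1\cdots k_p|}{p!}.
$$
Finally, let $H$ and $K$ be functions of lists with total weight zero, and let
$I\sqcup J=\{1,\dots,n\}$ with $I$ and $J$ non-empty. We define
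$$
(H*K)_{I,J}=\sum_{k\models A_I}c(k)\,H(v_I,-k)\,K(v_J,k).
$$
\end{notation}

\begin{proposition}\label{Prop:F}
If no weight vanishes, then for every $s$ we have
\begin{equation}\label{Eq:rec}
u_s\,EF(v)=\sum_{I\sqcup J,\ s\in I}(F*EF)_{I,J}.
\end{equation}
\end{proposition}

\begin{example}
Take the weights $(b,-b)$ with $b>0$, and $s=1$. The degree zero part
of~\eqref{Eq:rec} reduces to
$2b\int_{\DR_1(b,-b)}\psi_1=\frac12\sum_{k=1}^{b-1}k(b-k)$, so the integral
equals $(b^2-1)/24$.
\end{example}

\subsection{Three standard facts}\label{Ssec:facts}

Suppose that not all weights vanish. Take the virtual class of the
\emph{rigid} space, multiply it by $\mathrm{ev}_i^*[\mathrm{pt}]$ for every
point $i$ of weight zero, and push it forward to $\oM_{g,n}$. We call the
result $N_g(a)$.

\paragraph{(A) Unit.}
We have $\DR_0(a_1,a_2,a_3)=1$ and $\DR_g(a,0)=\pi^*\DR_g(a)$, where $\pi$
forgets the last point. The second equality is the usual compatibility of the
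virtual class with the universal curve. Both hold for all weights.

\paragraph{(B) Rigidification} \cite[Lemma~2]{MP}.
If no $a_i$ vanishes, then $N_g(a,0)=\DR_g(a,0)$.

\paragraph{(C) Degeneration} (Li~\cite{Li}; see~\cite{KLR,Ran} for the form
with connected vertices).
Break $\CP^1$ into a left line containing $0$ and a right line
containing~$\infty$, and choose a side for each point of weight zero. Then
$$
N_g(a)=\sum_\Gamma\frac{\prod_ek_e}{|\Aut\,\Gamma|}\;
\xi_{\Gamma*}\prod_{V}N_{g_V}(\mbox{weights at }V).
$$
Here $\Gamma$ runs over connected bipartite graphs with left and right
vertices $V$ of genera $g_V$, where $\sum g_V+h^1(\Gamma)=g$. There are $n$
numbered legs. Those of positive weight are on the left, those of negative
weight are on the right, and those of weight zero are on the chosen side. An
edge $e$ has weight $-k_e<0$ at its left end and $k_e$ at its right end. The
weights at each vertex add up to zero. The map $\xi_\Gamma$ glues the curves
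and stabilizes the result.

The only unstable vertices are \emph{tubes}, which have genus~$0$, one leg and
one edge~$e$. A tube stands for the cover $t\mapsto t^{k_e}$. Its factor in
the product is $1/k_e$, which cancels the factor of its edge. So we may erase
a tube together with its edge and move its leg to the adjacent vertex.

\subsection{The recursion: proof}

In this subsection $a_1,\dots,a_n$ are non-zero and $2g-2+n>0$.

\begin{lemma}\label{Lem:vanish}
We have $N_g(a)=0$.
\end{lemma}

\paragraph{Proof.}
We use (C) and induction on $2g-2+n$. This number is additive over the
vertices, so a graph with two or more stable vertices contributes zero.
Exactly two graphs have a single stable vertex: the vertex is on one side, and
the other side consists of tubes. Each of them contributes $N_g(a)$. Hence
$N_g(a)=2N_g(a)$. \qed

\bigskip

Now add two points $x$ and $y$ of weight zero. The symbol $\boxtimes$ will
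denote gluing along the $p$ pairs of points with weights $-k_j$ and $k_j$.

\begin{lemma}\label{Lem:exchange}
On $\oM_{g,n+2}$ we have
$$
\sum_{I\sqcup J}\ \sum_{k\models A_I}\ \sum_{g_1+g_2+p-1=g}
c(k)\;\DR_{g_1}(a_I,-k,0_x)\boxtimes\DR_{g_2}(a_J,k,0_y)=0.
$$
\end{lemma}

\paragraph{Proof.}
Apply (C) to $N_g(a,0_x,0_y)$ with $x$ on the left and $y$ on the right. By
Lemma~\ref{Lem:vanish}, a graph contributes only if all vertices except those
of $x$ and $y$ are tubes. Erase the tubes. By~(B), the two remaining vertices
carry DR-cycles. Ordering the $p$ edges between them replaces
$|\Aut\,\Gamma|$ by~$p!$. So the terms with $A_I>0$ add up to
$N_g(a,0_x,0_y)$. With $x$ on the right and $y$ on the left we find in the
same way that the terms with $A_I<0$ add up to $-N_g(a,0_x,0_y)$. \qed

\paragraph{Proof of Proposition~\ref{Prop:F}.}
Let $D\subset\oM_{g,n+2}$ be the divisor of curves with a rational tail
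carrying only the points $s$ and~$x$. It is the image of a section $\iota$ of
the map forgetting~$x$, and $\iota^*D=-\psi_s$. Multiply the relation of
Lemma~\ref{Lem:exchange} by $D$ and forget~$x$. There are three kinds of
terms.
\begin{itemize}
\item A term with $s\in J$ is disjoint from $D$ and gives zero.
\item The term with $I=\{s\}$, $g_1=0$, $p=1$ equals
$a_s\iota_*\DR_g(a,0_y)$. It gives $-a_s\psi_s\DR_g(a,0_y)$.
\item In any other term $D$ pulls back to the analogous divisor on the first
factor. By~(A), the operation just erases~$0_x$.
\end{itemize}
Therefore
\begin{equation}\label{Eq:split}
a_s\psi_s\DR_g(a,0_y)=
\sum c(k)\;\DR_{g_1}(a_I,-k)\boxtimes\DR_{g_2}(a_J,k,0_y),
\end{equation}
where the sum is over the terms of the third kind.

Integrate~\eqref{Eq:split} against $\psi_y\Omega$. By (A) and the dilaton
equation, inserting $0_y$ and $\psi_y$ turns $F$ into~$EF$. This includes the
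unstable term, because $\psi_y=0$ on $\oM_{0,3}$. Since
$z_s\psi_s\Omega=\Omega-\Omega|_{z_s=0}$, the left-hand side gives
$$
u_s\,EF_g-u_s\,(EF_g)|_{z_s=0}.
$$
The right-hand side gives all terms of total genus $g$ on the right
of~\eqref{Eq:rec}, except the one whose first factor is
$F_0(v_s,-a_s)=1/z_s$. That term is $u_s\,(EF_g)|_{z_s=0}$. Summing over $g$
proves the proposition. \qed

\section{The generating function}\label{Sec:G}

In this section we show that $G$ also satisfies~\eqref{Eq:rec}.

\subsection{A symmetric form}

In this subsection the $a_i$ are independent variables, with no condition on
their sum. We view $\sigma\in S_n$ as the word $\sigma(1)\dots\sigma(n)$ and
put $P(v)=\sum_{\sigma\in S_n}P_\sigma$, where
\begin{equation}\label{Eq:P}
P_\sigma=
\frac{\exp\bigl(\frac12\sum_{i<j}\la v'_i,v'_j\ra\bigr)}
{z_1\cdots z_n\prod_{m=1}^{n-1}(u'_m-u'_{m+1})}
=\frac{z_1\cdots z_n}{z'_1z'_n}\cdot
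\frac{\exp\bigl(\frac12\sum_{i<j}\la v'_i,v'_j\ra\bigr)}
{\prod_{m=1}^{n-1}\la v'_m,v'_{m+1}\ra}.
\end{equation}
The two expressions agree because $\la v_i,v_j\ra=z_iz_j(u_i-u_j)$.

\begin{lemma}\label{Lem:sym}
We have $G=P/\zeta(Z)$.
\end{lemma}

\paragraph{Proof.}
For non-commuting symbols $h_i$ and independent scalar variables~$u_i$ we
claim that
$$
\sum_{\sigma\in S_n}\frac{h'_1\cdots h'_n}{\prod_m(u'_m-u'_{m+1})}
=\sum_{\sigma(1)=1}
\frac{[\dots[[h'_1,h'_2],h'_3],\dots,h'_n]}{\prod_m(u'_m-u'_{m+1})}.
$$
Let $n\ge2$. As a function of $u_1$, the left-hand side vanishes at infinity
and has simple poles at $u_1=u_j$. The residue at $u_j$ comes from the words
in which $1$ and $j$ are adjacent. It is the same sum for the letters
$2,\dots,n$, with $h_j$ replaced by $[h_1,h_j]$. The claim follows by partial
fractions and induction, with $j$ as the new first letter.

Now take $h_i=e_{v_i}$ in the associative algebra with product
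$e_ve_w=e^{\la v,w\ra/2}e_{v+w}$. Since
$[e_v,e_w]=\zeta(\la v,w\ra)e_{v+w}$, the coefficient of $e_{v_1+\dots+v_n}$
is $z_1\cdots z_nP$ on the left and $z_1\cdots z_n\zeta(Z)G$ on the
right. \qed

\begin{lemma}\label{Lem:regular}
{\rm(i)} For $n\ge2$, $P$ is a power series in $z$ with coefficients
polynomial in~$a$. It has no terms of degree less than $n-2$.

{\rm(ii)} For $n\ge1$ we have $P(v,b)=P(v)\,\zeta(bZ)/b$. For $b=0$ this
reads $P(v,0)=ZP(v)$.
\end{lemma}

\paragraph{Proof.}
(i) The terms of order $l$ in the exponentials contribute to $P$ a rational
function, homogeneous of degree $l-1$ in $z$ and $l-n+1$ in~$a$. It has at
most simple poles, along the hypersurfaces $\la v_i,v_j\ra=0$. Such a pole
comes from the words in which $i$ and $j$ are adjacent. Exchanging these two
letters reverses the sign of the factor $u_i-u_j$ and, on the hypersurface,
changes nothing else. So the poles cancel and the function is a polynomial. In
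particular, it is zero if $l<n-1$.

(ii) In the second expression in~\eqref{Eq:P}, a word survives the
substitution of $(b,0)$ only if the new letter is first or last. Adding this
letter at the beginning multiplies $P_\sigma$ by $e^{bZ/2}/b$. Adding it at
the end multiplies $P_\sigma$ by $-e^{-bZ/2}/b$. \qed

\subsection{The recursion for $G$}

Now the $a_i$ are again non-zero integers with sum zero.

\begin{lemma}\label{Lem:edges}
We have $(G*G)_{I,J}=\zeta(A_IZ)\,P(v_I)P(v_J)/\zeta(Z)$.
\end{lemma}

\paragraph{Proof.}
By Lemmas~\ref{Lem:sym} and~\ref{Lem:regular}(ii) it suffices to show that
$$
\sum_{k\models A}c(k)\prod_{j=1}^p\frac{\zeta(k_jZ_I)\zeta(k_jZ_J)}{k_j^2}
=\zeta(Z_I)\zeta(Z_J)\,\frac{\zeta(AZ)}{\zeta(Z)}.
$$
Both sides are odd in $A$, so let $A>0$. Put $q=e^{Z/2}$ and
$w=e^{(Z_I-Z_J)/2}$. Then $\zeta(lZ_I)\zeta(lZ_J)=q^l+q^{-l}-w^l-w^{-l}$, and
the left-hand side is the coefficient of $t^A$ in
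$$
\exp\sum_{l\ge1}\zeta(lZ_I)\zeta(lZ_J)\frac{t^l}l
=\frac{(1-wt)(1-t/w)}{(1-qt)(1-t/q)}
=1+\frac{\zeta(Z_I)\zeta(Z_J)\,t}{(1-qt)(1-t/q)}.
$$
This coefficient is $\zeta(Z_I)\zeta(Z_J)(q^A-q^{-A})/(q-q^{-1})$. \qed

\begin{proposition}\label{Prop:G}
Equation~\eqref{Eq:rec} holds with $G$ in place of~$F$.
\end{proposition}

\paragraph{Proof.}
Put $T_\sigma=P_\sigma/\zeta(Z)$, so that $G=\sum_\sigma T_\sigma$. Cut the
word $\sigma$ after its $m$th letter into two words, with sets of letters $L$
and~$R$. We have
$$
\sum_{i\in L,\,j\in R}\la v_i,v_j\ra=A_LZ_R-A_RZ_L=A_LZ.
$$
Hence $(u'_m-u'_{m+1})P_\sigma$ is $e^{A_LZ/2}$ times the product of the
corresponding terms of $P(v_L)$ and $P(v_R)$. So Lemma~\ref{Lem:edges} can be
written as
$$
(G*G)_{I,J}=\sum_\sigma(u_i-u_j)\,T_\sigma .
$$
Here $\sigma$ runs over the words that can be cut into $I$ and $J$, in either
order, and $i\in I$, $j\in J$ are the two letters next to the cut. Moreover,
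since $G(v_I,-k)$ does not involve $z_t$ for $t\in J$,
$$
(G*EG)_{I,J}=\Bigl(1+\sum_{t\in J}z_t\partial_t\Bigr)(G*G)_{I,J}.
$$

Now fix $\sigma$ and sum over its cuts, always calling $I$ the side that
contains~$s$. The differences $u_i-u_j$ telescope. Over the cuts that separate
$s$ from $t$ they add up to $u_s-u_t$. Over all cuts they add up to
$(u_s-u'_1)+(u_s-u'_n)$. So the contribution of $\sigma$ to the right-hand
side of~\eqref{Eq:rec} is
\begin{equation}\label{Eq:word}
(2u_s-u'_1-u'_n)\,T_\sigma+\sum_{t=1}^nz_t\partial_t(u_sT_\sigma)
-\sum_{t=1}^nz_t\partial_t(u_tT_\sigma).
\end{equation}
The first sum equals $u_s(E-2)T_\sigma$. The second equals
$\sum_t(a_t\partial_t-u_t)T_\sigma$. The derivation $\sum_ta_t\partial_t$
kills $Z$ and all brackets $\la v_i,v_j\ra$, so it acts only on the monomial
$z_1\cdots z_n/(z'_1z'_n)$ in~\eqref{Eq:P}. The second sum is therefore
$-(u'_1+u'_n)T_\sigma$. Thus~\eqref{Eq:word} equals $u_sET_\sigma$, as
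required. \qed

\section{Proof of Theorem~\ref{Thm:main}}\label{Sec:proof}

\subsection{The case of non-zero weights}\label{Ssec:nonzero}

We prove by induction on the degree that $\Delta=F-G$ vanishes, for all lists
of non-zero weights at once.

First consider degrees $\le0$. For $n=2$, both $F$ and
$G=\zeta(a_1Z)/(a_1Z\zeta(Z))$ equal $1/Z$ plus terms of positive degree. For
$n=3$, Lemma~\ref{Lem:regular} shows that $P$ starts with a linear form which
restricts to $z_i$ on the $z_i$-axis. This form is $Z$, so $G$ starts
with~$1$, and so does $F$ by~(A). For $n\ge4$, neither series has terms of
degree $\le0$.

Now let $d\ge1$ and assume that $\Delta$ vanishes in degrees less than~$d$.
Denote its component of degree $d$ by $\Delta^{[d]}$. By
Propositions~\ref{Prop:F} and~\ref{Prop:G},
$$
u_s\,E\Delta=\sum_{I\sqcup J,\ s\in I}
\bigl((\Delta*EF)_{I,J}+(G*E\Delta)_{I,J}\bigr),
$$
and all lists on the right have non-zero weights. Take the components of
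degree $d-1$. The terms $\Delta*EF$ contribute nothing, since $EF$ has no part
of negative degree. The factor $G(v_I,-k)$ has a part of negative degree only
for $I=\{s\}$ and $k=(a_s)$, and this part is $1/z_s$. We get
$$
(d+1)\,u_s\,\Delta^{[d]}=(d+1)\,u_s\,\bigl(\Delta^{[d]}|_{z_s=0}\bigr).
$$
So $\Delta^{[d]}$ does not depend on $z_s$, for any~$s$. Being homogeneous of
positive degree, it is zero. This proves the theorem when no weight vanishes.

\subsection{Forgetting $g+1$ points}

From now on the weights are arbitrary. The next lemma reflects the fact that a
rational tail does not change the Jacobian of a curve. It is well known, but
it is often quoted from~\cite{BSSZ} (for instance in~\cite{BR21}), so we
include an independent check.

\begin{lemma}\label{Lem:tail}
Let $\mathrm{gl}\colon\oM_{g,|I|+1}\times\oM_{0,|J|+1}\to\oM_{g,n}$ attach a
rational tail carrying the points of~$J$. Then
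$\mathrm{gl}^*\DR_g(a)=\DR_g(a_I,A_J)\otimes1$.
\end{lemma}

\paragraph{Proof.}
For a positive integer $r$ consider the class
$$
\sum_{\Gamma,w}\frac{r^{-h^1(\Gamma)}}{|\Aut\,\Gamma|}\,\xi_{\Gamma*}
\Biggl[\prod_{i=1}^ne^{a_i^2\psi_i}\prod_{\mathrm{edges}\ (h,h')}
\frac{1-e^{-w(h)w(h')(\psi_h+\psi_{h'})}}{\psi_h+\psi_{h'}}\Biggr].
$$
Here $\Gamma$ is a stable graph. The function $w$ labels its half-edges by
$0,\dots,r-1$ so that, modulo~$r$, the $i$th leg has label $a_i$ and the
labels add up to zero on each edge and at each vertex. For large $r$ this
class is a polynomial in~$r$; let $\Pi_g(a)$ be its constant term. Pixton's
formula~\cite[Theorem~1]{JPPZ} states that $2^g\DR_g(a)$ is the
codimension~$g$ part of $\Pi_g(a)$.

The pull-back of the sum by $\mathrm{gl}$ is a sum over pairs of labelled
graphs joined by an edge. The labels on this edge are forced, and their
product is $\rho=|A_J|(r-|A_J|)$. Let $\tau$ be the sum of the two
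$\psi$-classes of the edge. If the edge does not belong to $\Gamma$, it
carries the factor~$1$. If it does, it carries its own factor times the excess
class $-\tau$, that is, $e^{-\rho\tau}-1$. The total is $e^{-\rho\tau}$. At
$r=0$ this is $e^{A_J^2\tau}$, the factor of two legs of weights $\pm A_J$.
Hence
$$
\mathrm{gl}^*\Pi_g(a)=\Pi_g(a_I,A_J)\otimes\Pi_0(a_J,-A_J).
$$

It remains to see that $\Pi_0=1$. In genus $0$ the sum over trees is the
expansion of $\exp(\sum_ia_i^2\psi_i-\sum_DA_D^2D)$, where $D$ runs over the
boundary divisors and $\pm A_D$ are the total weights of the two sides. The
exponent equals $-\sum_{i<j}a_ia_j(\psi_i+\psi_j-D_{i|j})$, where $D_{i|j}$ is
the sum of the divisors separating $i$ from~$j$. It vanishes because
$\psi_i+\psi_j=D_{i|j}$ in genus~$0$. \qed

\begin{notation}
For an integer $b$ and a function $H$ of lists of vectors, put
$$
(\delta_bH)(v)=H(v,b)-\sum_{i=1}^nz_i\,H(v_1,\dots,v_i+(b,0),\dots,v_n).
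$$
\end{notation}

\begin{lemma}\label{Lem:forget}
If $2g-2+n>0$ and $\sum a_i+\sum b_j=0$, then
$(\delta_{b_1}\cdots\delta_{b_{g+1}}F_g)(v)=0$.
\end{lemma}

\paragraph{Proof.}
For $B=(b_1,\dots,b_m)$ let $C_B(a)$ be the push-forward of $\DR_g(a,B)$ under
the map forgetting the last $m$ points. It has codimension $g-m$, so it
vanishes for $m=g+1$. Thus it suffices to prove that
\begin{equation}\label{Eq:forget}
\int C_B(a)\,\Omega=(\delta_{b_1}\cdots\delta_{b_m}F_g)(v).
\end{equation}
Let $\pi\colon\oM_{g,n+1}\to\oM_{g,n}$ be the forgetful map, with sections
$\iota_i$ and their images~$D_i$. From
$\psi_i^d=\pi^*\psi_i^d+D_i\,\pi^*\psi_i^{d-1}$ and $D_iD_j=0$ for $i\ne j$ we
get $\pi^*\Omega=\Omega-\sum_iz_iD_i\,\pi^*\Omega$. Therefore
$$
\int C_{(b,B)}(a)\,\Omega=\int C_B(a,b)\,\Omega
-\sum_{i=1}^nz_i\int D_i\,C_B(a,b)\,\pi^*\Omega .
$$
Under the map forgetting $B$, the divisor $D_i$ pulls back to the sum of the
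divisors of rational tails carrying $i$, $n+1$ and a subset $B'$ of the
forgotten points. By Lemma~\ref{Lem:tail}, on such a divisor the DR-cycle is a
product with the whole moduli space of the tail. This factor has dimension
$|B'|$ and is contracted when we forget $B$, so only $B'=\emptyset$
contributes. Thus
$$
D_i\,C_B(a,b)=\iota_{i*}C_B(a_1,\dots,a_i+b,\dots,a_n),
$$
and~\eqref{Eq:forget} follows by induction on~$m$. \qed

\subsection{The case of vanishing weights}

Fix $g$ and consider lists with $n\ge2$ and $2g-2+n>0$.

We first note that Lemma~\ref{Lem:forget} also holds for~$G_g$. Suppose that
no proper non-empty sublist of $(a,b_1,\dots,b_{g+1})$ has sum zero. Then
$(\delta_{b_1}\cdots\delta_{b_{g+1}}G_g)(v)$ involves only non-zero weights,
so it vanishes by Section~\ref{Ssec:nonzero} and Lemma~\ref{Lem:forget}. Such
integer points are Zariski dense in the hyperplane $\sum a_i+\sum b_j=0$. By
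Remark~\ref{Rem:meaning} the expression is polynomial in the weights, so it
vanishes on the whole hyperplane.

Now we prove that $F_g(v)=G_g(v)$ by induction on the number of vanishing
weights, for all $n$ at once. Let $a_s=0$ and choose an integer
$b>\max|a_i|$. Let $\tilde v$ be the list obtained from $v$ by replacing $a_s$
with $-(g+1)b$. Then
$$
\bigl(\delta_b^{\,g+1}(F_g-G_g)\bigr)(\tilde v)=0.
$$
In each term of the expansion, every $\delta_b$ either appends a point of
weight $b$ or adds $b$ to a weight. The appended weights are positive, and a
non-zero $a_i$ remains non-zero. The $s$th weight returns to zero only if all
$g+1$ operators act on it, which gives the term
$$
(-z_s)^{g+1}\bigl(F_g(v)-G_g(v)\bigr).
$$
All other terms have fewer vanishing weights than $v$, so they are zero by
induction. Hence $F_g(v)=G_g(v)$.

Finally, let $n=1$. By (A) and the string equation,
$F_g(v_1,0)=z_1F_g(v_1)$. By Lemma~\ref{Lem:regular}(ii),
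$G_g(v_1,0)=z_1G_g(v_1)$. So this case follows from the case $n=2$, and
Theorem~\ref{Thm:main} holds for all weights. \qed

\begin{example}
For $g=n=1$ and $b_1=b_2=b\ne0$, Lemma~\ref{Lem:forget} recovers
$\int_{\oM_{1,1}}\lambda_1=1/24$ from non-zero weights:
$$
\int_{\DR_1(0)}1=2\int_{\DR_1(-b,b)}\psi_1-\int_{\DR_1(-2b,b,b)}\psi_1^2
=\frac{2(b^2-1)-(2b^2-1)}{24}=-\frac1{24}.
$$
\end{example}

\begin{remark}
By a theorem of Pixton and of Spelier (see~\cite{Spe}), $\DR_g(a)$ is a
polynomial in the weights. A reader who accepts this can stop after
Section~\ref{Ssec:nonzero}. We have not used that theorem.
\end{remark}

\end{document}
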